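# A barrier proof of the existence theorem for Ricci–DeTurck flow from $L^\infty\cap W^{1,n}$ metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chu and Lee proved that the Ricci–DeTurck flow can be started from any bi-Lipschitz metric whose gradient is locally small in $L^n$. We give a short proof. The squared gradient is compared with an explicit barrier built from one solution of a scalar linear heat equation. This pointwise bound replaces six a priori estimates of the original proof.

## 1. Introduction

Let $(M^n,h)$, $n\ge3$, be a complete connected Riemannian manifold. The connection $\nabla$, the curvature $\mathrm{Rm}$, norms, balls, integrals and volumes $|D|$ refer to $h$. Put
$$\|u\|=\sup_{x\in M}\Big(\frac1{|B(x,1)|}\int_{B(x,1)}|u|^n\Big)^{1/n}.$$
The Ricci–DeTurck $h$-flow is $\partial_tg=-2\mathrm{Ric}(g)+\mathcal L_Wg$, where $W^k=g^{pq}(\Gamma(g)-\Gamma(h))^k_{pq}$. By [Sh, Lemma 2.1] it has the form
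$$\partial_t g=g^{pq}\nabla_p\nabla_q g+\nabla g*\nabla g+g*\mathrm{Rm}. \tag{1}$$
Here $*$ denotes a sum of contractions, which may contain further factors of $g$ and $g^{-1}$. For fixed constants $a_k=a_k(n)$, consider the condition
$$\sup_M|\nabla^k\mathrm{Rm}|\le a_k\quad\text{for all }k\ge1. \tag{$\star$}$$

**Theorem.** *For each $\Lambda_0>1$ there are $\varepsilon_0,T\in(0,1]$ and $C_0$, depending only on $n$ and $\Lambda_0$, with the following property. Suppose $|\mathrm{Rm}|\le1$, and let $g_0$ be a $W^{1,n}_{\rm loc}$ metric with*
$$\Lambda_0^{-1}h\le g_0\le\Lambda_0h,\qquad \|\nabla g_0\|\le\varepsilon<\varepsilon_0 .$$
*Then (1) has a smooth solution on $M\times(0,T]$ such that:*

- (a) $(4n\Lambda_0)^{-1}h\le g(t)\le 4n\Lambda_0h$;
- (b) $\|\nabla g(t)\|\le C_n\varepsilon+C_0t^{1/3}$, *where $C_n$ depends only on $n$;*
- (c) *if $(\star)$ holds, then $|\nabla^kg(t)|\le C(k,n,\Lambda_0)\,t^{-k/2}$ for all $k$;*
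- (d) $\sqrt t\,|\nabla g(t)|\le C_0(\varepsilon+t^{1/3})$;
- (e) *if $g_0$ is smooth on an open set $\Omega$, then $g(t)\to g_0$ in $C^\infty_{\rm loc}(\Omega)$ as $t\to0$;*
- (f) *$g(t)\to g_0$ in $W^{1,n}_{\rm loc}$ as $t\to0$.*

This is the theorem of Chu and Lee [CL, Theorem 1.1], with slightly better bounds. They have $t^{1/n}$ in (b) and $\sqrt{\varepsilon+t^{1/n}}$ in (d).

Their statement does not list $(\star)$, but their proof begins by replacing $h$ with a nearby metric that satisfies it. This cannot be avoided, because (c) is false for general $h$ (Section 5.3). Sections 2–4 give the complete proof under $(\star)$, the setting in which [CL] works. Section 5 justifies the replacement and also proves every conclusion other than (c) for the unmodified $h$.

**Earlier work.** DeTurck [D] and Shi [Sh] treated smooth data. Simon [Si] and Koch–Lamm [KL] treated data that are $L^\infty$-close to the background, and Lamm–Simon [LS] treated $L^\infty\cap W^{2,2}$ data in dimension four. Lee and Liu [LL] used a heat kernel to bound $|\nabla g|$ under a subcritical Morrey condition. In their setting $\sup_M|\nabla g|^2$ is integrable in time, so an integrating factor removes the nonlinearity. That device is not available at the critical exponent considered here.

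To my knowledge the proof in [CL] is the only published proof of the theorem, and recent work [LLS] still relies on it. Besides standard existence and higher regularity, it uses six estimates [CL, Lemmas 2.2–2.4, Propositions 2.2–2.4]:

1. an $\varepsilon$-regularity lemma;
2. an $L^n$ energy estimate for $\nabla g$;
3. an integral estimate for the traces of $g$ and $g^{-1}$;
4. a point-picking argument for (e);
5. an $L^p$ estimate for $g(t)-g(s)$;
6. a second $L^n$ energy estimate for (f).

**What is new.** Let $\Box u=\partial_tu-\nabla_p(g^{pq}\nabla_qu)$. The function $w=|\nabla g|^2+\delta^2$ satisfies $\Box w\le K(w^2+1)$. We solve the *linear* equation $\Box V=0$ with $V(0)=w(0)^{n/2}$ and put $v=V^{1/n}$. A short computation and the maximum principle give
$$w\le v^2+\sqrt t\,v^3+2Kt .$$
This inequality replaces all six estimates. Because $\Box$ is in divergence form, $V$ is controlled by Aronson's classical bound, which requires no regularity of $g$. So no smallness of $\nabla g(t)$ has to be assumed and then recovered.

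The idea of building supersolutions from powers of a linear solution comes from the theory of the semilinear heat equation; see Weissler [W] and Robinson–Sierżęga [RS]. No result of [CL] is used.

## 2. Standard tools

In Sections 2–4 we assume $(\star)$, and for later use we allow $|\mathrm{Rm}|\le2$. Put $\Lambda=4n\Lambda_0$. The constants $C,K\ge1$ depend only on $n$ and $\Lambda_0$, and $C_\rho$ depends also on $\rho$.

Call a tensor field *tame* if it is smooth and is bounded together with each of its derivatives. For metrics we also require a positive lower bound relative to $h$. These bounds never enter our constants.

Volume comparison and a covering by unit balls give, for $0<r\le1\le R$,
$$\frac{|B(x,1)|}{|B(x,r)|}\le C_nr^{-n},\qquad \frac{|B(x,Rr)|}{|B(x,r)|}\le e^{C_nR},\qquad \int_{B(x,R)}|u|^n\le e^{C_nR}|B(x,1)|\,\|u\|^n. \tag{2}$$

### The linear equation

Let $g(t)$, $0\le t\le\tau\le1$, be a tame family of metrics with $\Lambda^{-1}h\le g\le\Lambda h$. Let $b$ be a tame vector field with $|b|\le\tau^{-1/2}$, and put
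$$\Box_bu=\Box u-\operatorname{div}(ub).$$
Until Section 5 we take $b=0$.

The comparison principle holds for bounded functions. The fundamental solution $G(x,t;y,s)$ of $\Box_b$ is nonnegative, and $\int G\,dx\le1$ because of the divergence form. It satisfies Aronson's bound
$$G(x,t;y,s)\le\frac{C}{|B(x,\sqrt{t-s})|}\exp\Big(-\frac{d(x,y)^2}{C(t-s)}\Big), \tag{3}$$
where $C$ depends only on $n$ and $\Lambda$. See [A] for $\mathbb R^n$, [SC, St] for manifolds, and [LSC] for time-dependent operators with lower-order terms. A rescaling reduces to the case $\tau=1$, $|b|\le1$. The only curvature information used in (3) is the lower Ricci bound. By (2) and (3), $\int G\,dy\le C$.

**Lemma 1.** *Let $V$ be the bounded solution of $\Box_bV=0$ with $V(0)=f\ge0$, and let $m=\|f^{1/n}\|^n$. Let $0<\rho\le1$, and let $D$ be a compact set with $\rho$-neighbourhood $D_\rho$. Then*
$$V(x,t)\le C\sup_{B(x,\rho)}f+C_\rho mt, \tag{4}$$
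$$V(x,t)\le \frac{Ct^{-n/2}}{|B(x,1)|}\int_{B(x,\rho)}f+C_\rho mt, \tag{5}$$
$$\int_DV(t)\le\int_{D_\rho}f+C_\rho mt\,|D|. \tag{6}$$

*Proof.* Write $V(x,t)=\int G(x,t;y,0)f(y)\,dy$. Divide the region $d(x,y)\ge\rho$ into annuli of width $\rho$. By (2) and (3), this region contributes at most
$$Cm\,t^{-n/2}\sum_{j\ge1}e^{Cj-j^2\rho^2/(Ct)}\le C_\rho mt .$$
On the region $d(x,y)<\rho$ use, respectively, $\int G\,dy\le C$, $\;G\le Ct^{-n/2}/|B(x,1)|$, and $\int G\,dx\le1$. ∎

### Smooth solutions

**Lemma 2.** *Let $g$ be a smooth solution of (1) with $\Lambda^{-1}h\le g\le\Lambda h$, and let $0<r\le1$.*

1. *If $|\nabla g|\le L/r$ on $B(x,r)\times[t-r^2,t]$, then $|\nabla^kg|(x,t)\le c_kr^{-k}$. The constant $c_k$ depends only on $k,n,\Lambda,L$ and on bounds for the derivatives of $\mathrm{Rm}$ on $B(x,r)$.*
2. *If $|\nabla g|\le L$ on $B(x,r)\times[0,T]$, then $|\nabla^kg|(x,\cdot)\le c_k'$ on $[0,T]$. The constant $c'_k$ depends in addition on $r$, $T$ and on bounds for the derivatives of $g(0)$ on $B(x,r)$.*

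*Proof.* Rescale to $r=1$ and pull back by $\exp_x$ to the Euclidean unit ball. There $\exp_x$ is a local diffeomorphism, and $h_{ij}$ is uniformly positive with controlled derivatives [H, §4]. Each component $u=g_{ij}$ solves a scalar equation
$$\partial_tu-g^{pq}\partial_p\partial_qu=F_{ij}(y,g,\partial g),$$
where $F_{ij}$ is smooth and the right side is bounded. The right side stays bounded if we write the equation in divergence form.

Now apply linear theory on successively smaller cylinders [LSU, Chapters III–IV]. The De Giorgi–Nash estimate bounds a parabolic Hölder norm of $g$. The $W^{2,1}_p$ estimate, with $p>n+2$, then bounds a Hölder norm of $\partial g$. Schauder estimates bound all higher derivatives. For smooth initial data, all three estimates hold up to $t=0$. ∎

Like [CL], we also use classical short-time existence: a tame initial metric has a tame solution of (1) for a short time ([D], [Sh], [LS, Theorem A.1]). No injectivity radius bound is needed. Indeed, if Hölder norms are measured in the charts $\exp_x$ above, the Schauder estimates are uniform and the usual fixed point argument applies.

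## 3. The barrier

Let $\Theta=\operatorname{tr}_hg+\operatorname{tr}_gh$, so that $\Theta^{-1}h\le g\le\Theta h$.

**Proposition 3.** *There are $\delta_0,T\in(0,1]$, depending only on $n$ and $\Lambda_0$, with the following property. Let $0<\delta\le\delta_0$ and $\tau\le T$. Let $g$ be a tame solution of (1) on $M\times[0,\tau]$ with*
$$\Theta\le\Lambda,\qquad\Theta(0)\le3n\Lambda_0,\qquad\|\nabla g(0)\|\le\delta .$$
*Put $w=|\nabla g|^2+\delta^2$. Let $V$ be the bounded solution of $\Box V=0$ with $V(0)=w(0)^{n/2}$, and put $v=V^{1/n}$. Then*
$$\sqrt t\,v\le C\delta,\qquad w\le v^2+\sqrt t\,v^3+Ct, \tag{7}$$
$$\Theta\le\Lambda-1,\qquad\|\nabla g(t)\|\le C_n\delta+Ct^{1/3},\qquad\sqrt t\,|\nabla g|\le C(\delta+t^{1/3}). \tag{8}$$

*Proof.* **Two differential inequalities.** Equation (1) gives $\Box g=\nabla g*\nabla g+g*\mathrm{Rm}$. Hence, by the chain rule,
$$\Box\Theta\le K(w+1). \tag{9}$$
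Commuting derivatives twice gives
$$\nabla_k\nabla_p(g^{pq}\nabla_qg)=\nabla_p\big(g^{pq}\nabla_q\nabla_kg+\nabla g*\nabla g+g*\mathrm{Rm}\big)+\mathrm{Rm}*\nabla g .$$
So, for a tensor $E=g*\mathrm{Rm}$,
$$\Box\nabla g=\nabla g*\nabla^2g+\nabla g*\nabla g*\nabla g+\mathrm{Rm}*\nabla g+\nabla_pE^p .$$
Since $\Box w\le2\langle\Box\nabla g,\nabla g\rangle-2\Lambda^{-1}|\nabla^2g|^2$, Young's inequality gives
$$\Box w\le-\Lambda^{-1}|\nabla^2g|^2+C(|\nabla g|^4+1)+2\langle\nabla_pE^p,\nabla g\rangle. \tag{10}$$
By $(\star)$ we have $|\nabla E|\le C(1+|\nabla g|)$. Enlarging $K$, we obtain
$$\Box w\le K(w^2+1).$$

**The barrier for $w$.** We have $V\ge\delta^n>0$, and Lemma 1 applies with $m\le(2\delta)^n$. Inequality (5) with $\rho=1$ gives $\sqrt t\,v\le C\delta$. Choose $\delta_0$ and $T$ so that
$$\sqrt t\,v\le\frac1{16K},\qquad T\le\frac1{3K}.$$
Since $n\ge3$, both $v^2=V^{2/n}$ and $v^3=V^{3/n}$ are concave functions of $V$. Therefore
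$$\Box v^2\ge0,\qquad\Box v^3\ge0 .$$
Put $\bar w=v^2+\sqrt t\,v^3+2Kt$. Then $\bar w\le2v^2+2Kt$, so $\bar w^2\le8v^4+1$. For $t>0$ it follows that
$$\Box\bar w\ \ge\ \frac{v^3}{2\sqrt t}+2K\ \ge\ 8Kv^4+2K\ \ge\ K(\bar w^2+1).$$
The bounded continuous function $w-\bar w$ vanishes at $t=0$ and satisfies $\Box(w-\bar w)\le K(w+\bar w)(w-\bar w)$. The maximum principle gives $w\le\bar w$, which proves (7).

**Consequences.** By (9),
$$\Box\Theta\le2K(v^2+1)\le\Box\big(2Kt(v^2+1)\big).$$
So the maximum principle gives
$$\Theta\le3n\Lambda_0+2Kt(v^2+1)\le3n\Lambda_0+1\le\Lambda-1 .$$
Next, apply (6) to closed unit balls with $\rho=1$. Together with (2) this gives $\|v(t)\|^n\le(C_n+Ct)(2\delta)^n$. Shrink $T$ so that $CT\le1$. The two gradient bounds in (8) now follow from $|\nabla g|\le\sqrt2\,v+\sqrt{2Kt}$. ∎

## 4. Proof of the theorem under $(\star)$

Take $\varepsilon_0=\delta_0$.

**Approximation.** Let $\{\psi_\alpha\}_{\alpha\ge1}$ be a locally finite partition of unity whose members have compact support in charts. Let $g_{\alpha,i}$ be a mollification of $g_0$ in the $\alpha$-th chart. Choose the mollification radius below $1/i$ and so small that
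$$(2\Lambda_0)^{-1}h\le g_{\alpha,i}\le2\Lambda_0h\ \text{ on }\operatorname{supp}\psi_\alpha,\qquad\|\nabla(\psi_\alpha(g_{\alpha,i}-g_0))\|\le2^{-\alpha}/i .$$
By completeness there are $\chi_i\in C_c^\infty(M,[0,1])$ with $|\nabla\chi_i|\le1/i$ and $\chi_i=1$ on $B(x_0,i)$, for a fixed point $x_0$. Put
$$g_i(0)=\chi_i\sum_\alpha\psi_\alpha g_{\alpha,i}+(1-\chi_i)h. \tag{11}$$
These metrics are tame, and they satisfy
$$\Theta\le n(2\Lambda_0+\tfrac12)<3n\Lambda_0,\qquad\|\nabla g_i(0)\|\le\varepsilon+C/i .$$
They converge to $g_0$ in $W^{1,n}_{\rm loc}$, and in $C^\infty_{\rm loc}$ on any open set where $g_0$ is smooth. We keep only those $i$ with $\varepsilon+C/i\le\delta_0$.

**Existence and (a)–(d).** Let $g_i(t)$ be a maximal solution starting from $g_i(0)$ that is tame on compact time intervals. The function $\sup_M\Theta$ is continuous in $t$, and Proposition 3 improves $\Theta\le\Lambda$ to $\Theta\le\Lambda-1$. Hence (8) holds with $\delta=\varepsilon+C/i$ as long as the solution exists and $t\le T$.

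Lemma 2(1) with $r=\sqrt{t/2}$ then gives $|\nabla^kg_i|\le C(k,n,\Lambda_0)t^{-k/2}$. So the solution can be continued to all of $[0,T]$. By Arzelà–Ascoli, a subsequence converges smoothly on compact subsets of $M\times(0,T]$. The limit $g$ solves (1) and satisfies (a)–(d).

For the rest of the proof, define $w_i,V_i,v_i$ from $g_i$ as in Proposition 3, with the fixed value $\delta=\delta_0$.

**Proof of (e).** On each compact subset of $\Omega$, the functions $V_i(0)$ are bounded uniformly in $i$. By (4) and (7), the functions $|\nabla g_i|$ are then uniformly bounded on compact subsets of $\Omega\times[0,T]$. By Lemma 2(2) and (1), so are all derivatives of $g_i$. Hence $g$ extends smoothly to $\Omega\times[0,T]$ with $g(0)=g_0$.

**Proof of (f).** Test the equation $\Box g_i=\nabla g_i*\nabla g_i+g_i*\mathrm{Rm}$ against a smooth compactly supported tensor $\varphi$. By the $L^n$ bound in (8),
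$$\Big|\int\langle g_i(t)-g_i(0),\varphi\rangle\Big|\le C_\varphi t .$$
Thus $g(t)\to g_0$ as distributions. By (a), (b) and Rellich's theorem, the convergence is weak in $W^{1,n}_{\rm loc}$ and strong in $L^n_{\rm loc}$.

Fix a compact set $D$. The functions $V_i(0)$ converge in $L^1_{\rm loc}$ to $f=(|\nabla g_0|^2+\delta^2)^{n/2}$, so they are locally equi-integrable. In (5), choose first $\rho$ small and then $t$ small. This shows that
$$\omega(t):=\sup_i\sup_D\sqrt t\,v_i(\cdot,t)\to0\quad\text{as }t\to0 .$$
By (7), $w_i\le(1+\omega(t))v_i^2+Ct$ on $D$. So (6) gives
$$\Big(\int_Dw_i(t)^{n/2}\Big)^{2/n}\le(1+\omega(t))\Big(\int_{D_\rho}V_i(0)+C_\rho t|D|\Big)^{2/n}+Ct|D|^{2/n}.$$
Letting $i\to\infty$, then $t\to0$, and then $\rho\to0$, we obtain
$$\limsup_{t\to0}\int_D(|\nabla g(t)|^2+\delta^2)^{n/2}\le\int_D(|\nabla g_0|^2+\delta^2)^{n/2}.$$
So the pairs $(\nabla g(t),\delta)$ converge weakly in $L^n(D)$ to $(\nabla g_0,\delta)$, and the upper limit of their norms is at most the norm of the limit. Since $L^n$ is uniformly convex, they converge strongly. This proves (f) and completes the proof under $(\star)$. ∎

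## 5. Backgrounds that do not satisfy $(\star)$

### 5.1. Removing the dependence on $a_1$

Proposition 3 used the size of $\nabla\mathrm{Rm}$ only in the last term of (10). That term can instead be absorbed into a drift, by a device familiar from the work of Aronson and Serrin [AS]. In this subsection $|\mathrm{Rm}|\le2$ and the $a_k$ are finite, but no constant depends on them.

**Proposition 4.** *Proposition 3 holds with constants independent of the $a_k$ and with $T=\delta_0^3$, after the following changes. The function $V$ is defined for $t\le\min(\tau,\delta^3)$ and solves $\Box_bV=0$ there, for a drift $b$ as in Section 2. On that interval, (7) is replaced by*
$$\sqrt t\,v\le C\delta,\qquad w\le(1+Ct^{1/6})(v^2+\sqrt t\,v^3)+Ct. \tag{7$'$}$$

*Proof.* To prove (8) at time $t$ we may enlarge $\delta$ to $\max(\delta,t^{1/3})$. So we may assume $\tau\le\delta^3$.

**The drift.** Put $X^p=2\langle E^p,\nabla g\rangle$. The last term of (10) equals $\operatorname{div}X-2\langle E^p,\nabla_p\nabla g\rangle$, and $|E|\le C$. Hence
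$$\Box w\le\operatorname{div}X+K(|\nabla g|^4+1),\qquad|X|\le K|\nabla g| .$$
Put $u=w-Kt$. For small $\delta_0$ we have $u\ge|\nabla g|^2+\delta^2/4\ge\delta|\nabla g|$. The field $b=X/u$ then satisfies $|b|\le K/\delta\le\tau^{-1/2}$, and
$$\Box_bu\le Ku^2 .$$

**Constants are almost preserved.** Let $U=\int G(x,t;y,0)\,dy\le C$. We claim that $U\le1+Ct^{1/6}$.

The function $z=U-1$ solves $\Box z=\operatorname{div}Y$, where $Y=Ub$ satisfies $|Y|\le\beta:=C\tau^{-1/3}$. By Young's inequality, $\Box z^2\le\operatorname{div}(2zY)+\Lambda\beta^2$. So $Z=z^2+\Lambda\beta^2(2\tau-t)$ satisfies $\Box_{b'}Z\le0$, where $b'=2zY/Z$ and $|b'|\le\tau^{-1/2}$. Applying (3) to $\Box_{b'}$ gives
$$z(\tau)^2\le C\sup Z(0)\le C\tau^{1/3}.$$
The claim follows, since $\tau$ may be replaced by any smaller time.

**The barrier.** For $p=2,3,n$, let $V_p$ solve $\Box_bV_p=0$ with $V_p(0)=w(0)^{p/2}$. Thus $V_n=V=v^n$, and $\sqrt t\,v\le C\delta$ by (5). Hölder's inequality and the claim give
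$$V_p\le(1+Ct^{1/6})V_q^{p/q}\qquad(p\le q). \tag{12}$$
In particular $\sqrt t\,V_3^{1/3}\le C\delta$, and $\bar u:=V_2+\sqrt t\,V_3\le CV_3^{2/3}$. For small $\delta_0$,
$$K\bar u^2\le CV_3^{4/3}\le\frac{C\delta\,V_3}{\sqrt t}\le\frac{V_3}{2\sqrt t}=\Box_b\bar u .$$
Hence $u\le\bar u$, and (12) gives (7′). Shrink $\delta_0$ so that $CT^{1/6}\le1$. The gradient bounds in (8) then follow as before. As $t\le\delta^3$, we also have $tw\le C\delta^2$ and $\|w^{1/2}\|\le C\delta$.

**The bound on $\Theta$.** Let $G_0$ be the fundamental solution of $\Box$, so that $\int G_0\,dy=1$. Then
$$\int G_0(x,t;y,s)\,w(y,s)\,dy\le C\delta^2\min\Big(\frac1s,\frac1{t-s}\Big)\le\frac{2C\delta^2}t .$$
The bound with $1/s$ comes from $sw\le C\delta^2$. The bound with $1/(t-s)$ comes from Jensen's inequality and (5), started at time $s$ with $f=w(s)^{n/2}$. By (9) and Duhamel's formula,
$$\Theta\le3n\Lambda_0+C\delta^2+Kt\le\Lambda-1$$
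for small $\delta_0$. ∎

### 5.2. Proof of the theorem for general $h$

Assume only $|\mathrm{Rm}|\le1$. By Shi's theorem [Sh] and the doubling time estimate, there is a smooth complete Ricci flow $h_s$, $0\le s\le s_n$, with
$$h_0=h,\qquad|\mathrm{Rm}(h_s)|\le2,\qquad|(\nabla^{h_s})^k\mathrm{Rm}(h_s)|\le C_{n,k}s^{-k/2}.$$
Integrating the evolution equations of the metric and of its connection gives
$$|h_s-h|\le C_ns,\qquad|\nabla^{h_s}-\nabla|\le C_n\sqrt s. \tag{13}$$

Use $h_{1/i}$ in place of $h$, both in (11) and as the background of the $i$-th flow. Measured with $h_{1/i}$, the initial data satisfy $\Theta\le3n\Lambda_0$ and $\|\nabla g_i(0)\|\le C_n\varepsilon+o(1)$ for large $i$, by (2) and (13).

Take $\varepsilon_0=\delta_0/C_n$, and run Section 4 with Proposition 4 in place of Proposition 3. The argument applies for the following reasons.

- Each $h_{1/i}$ has bounded curvature derivatives, so each flow continues to time $T$.
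- We have $h_{1/i}\to h$ in $C^\infty_{\rm loc}$. So the constants of Lemma 2 are uniform in $i$ on compact sets, and the limit solves the $h$-flow.
- The extra factor in (7′) is bounded and tends to $1$ as $t\to0$. So it does not affect the proofs of (e) and (f).

This proves (a), (b), (d), (e) and (f) for $h$ itself. ∎

One may instead follow [CL] and replace $h$ once and for all by $h_s$, for a small $s=s(n,\Lambda_0)$. By (13), the hypotheses on $g_0$ persist with constants $2\Lambda_0$ and $C_n(\varepsilon+\Lambda_0\sqrt s)$. Section 4 and Proposition 4 then give all of (a)–(f) for the $h_s$-flow with these data. The constants in (c) depend only on $k$, $n$ and $\Lambda_0$.

### 5.3. Conclusion (c) needs bounds on derivatives of curvature

On $\mathbb R^n$, for $\lambda\ge1$, let
$$g_0=h=e^{2\phi}(dx_1^2+dx_2^2)+dx_3^2+\dots+dx_n^2,\qquad\phi=\frac{\sin\lambda x_1}{10\lambda^2}.$$
The first factor has Gauss curvature $\frac1{10}e^{-2\phi}\sin\lambda x_1$. So $|\mathrm{Rm}|\le1$ and $\nabla g_0=0$, while $\nabla_1\mathrm{Ric}(h)=\frac\lambda{10}(dx_1^2+dx_2^2)$ at the origin.

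The curvature term in (1) is $-g^{kl}h^{pq}(g_{ip}R_{jkql}+g_{jp}R_{ikql})$. Taking the $g$-trace of (1) therefore gives
$$\partial_t\log\frac{\det g}{\det h}=g^{ij}g^{pq}\nabla_p\nabla_qg_{ij}+\nabla g*\nabla g-2g^{kl}\mathrm{Ric}(h)_{kl}.$$
Suppose that (a) holds, and that (c) holds for $k\le3$, with $T$ and all constants independent of $\lambda$. Apply $\nabla_1$ at the origin and integrate over $[T/2,T]$. Every term other than the one containing $\nabla_1\mathrm{Ric}(h)$ is bounded independently of $\lambda$. Hence
$$\frac\lambda5\int_{T/2}^T(g^{11}+g^{22})\,dt\le C .$$
This contradicts (a) as $\lambda\to\infty$.
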